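\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\ii}{{\rm i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PT}{\mathbb{PT}}
\newcommand{\LL}{\hat{\cal L}}
\newcommand{\DD}{\hat{\cal D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ot}{\tilde O}

\begin{document}

\title{Breakdown of uniform decoherence in $\PT$-symmetric Liouvillian dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\PT$-symmetric Liouvillian damps all coherences at a common rate up to a critical system-bath coupling, which has been estimated heuristically as $N^{-2}$ for a system with $N$ levels. We prove that for a random-matrix Hamiltonian this scale is replaced by two others. The first modes lose the common rate at a coupling of order $N^{-3}$, with an explicit exponential distribution. Almost all modes nevertheless keep it {\em exactly} up to $N^{-1+o(1)}$, and beyond that scale almost all of them lose it. A general threshold law and the survival bound require only random energy levels, with fixed eigenvectors. Boundary driven spins $1/2$ serve as an example.
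\end{abstract}

\maketitle

{\em Introduction.--} Liouvillian $\PT$ symmetry was introduced by Prosen \cite{prosen}, who showed that it makes the spectrum of a quantum master equation symmetric about the line $\ell_{\rm v}=-\gamma+\ii\RR$, where $\gamma$ is the system-bath coupling. If the Bohr frequencies are non-degenerate and $\gamma$ is small enough, all coherences have their eigenvalues on $\ell_{\rm v}$ and so share one decay rate. Many further realizations have been found \cite{examples}, and the symmetry is now part of the classification of many-body Lindbladians \cite{classes}. (A different notion of $\PT$ symmetry concerns steady-state transitions \cite{other}.)

The range of couplings in which the uniform rate survives has remained a matter of estimates. Ref.~\cite{prosen} compared the norm of the dissipator with the mean spacing of Bohr frequencies, which gives $\gamma_{\rm PT}\sim N^{-2}$ for $N$ levels in a band of unit width. This is still the estimate used for chaotic many-body spectra \cite{ma}. Ref.~\cite{prosen} also observed numerically that many eigenvalues stay on $\ell_{\rm v}$ far above the threshold. To our knowledge there is no theorem on the large-$N$ behavior of either the threshold or the surviving fraction.

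In this Letter we determine both for a random-matrix Hamiltonian. The threshold is of order $N^{-3}$, while the surviving fraction drops from one to zero only at $\gamma=N^{-1+o(1)}$.

Several ingredients have precursors. Two-level approximations and random matrices have been used to estimate thresholds of $\PT$-symmetric Hamiltonians \cite{twolevel}, and the role of signatures in eigenvalue collisions goes back to Krein \cite{krein}. Poisson statistics was proved for the smallest level spacings in Ref.~\cite{bab} and observed for sums of levels in Ref.~\cite{riddell}. Random Lindbladians without $\PT$ symmetry were studied in Refs.~\cite{can,sa}, and a spread of decay rates of order $\gamma^2$ was found perturbatively in Ref.~\cite{can}. Our resolvent estimates adapt the Schur complement method for Wigner matrices \cite{ey}. The difficulty here is that the $N^4$ entries of the Liouvillian depend on only $O(N^2)$ random variables.

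{\em Liouville space and signatures.--} Let $H$ have levels $\epsilon_a$ and orthonormal eigenvectors $e_a$, $a=1\ldots N$. A {\em mode} $\alpha=(a,c)$ labels the operator $E_\alpha=e_ae_c^\dagger$, with frequency $\omega_\alpha=\epsilon_a-\epsilon_c$. It is a population if $a=c$ and a coherence otherwise. Superoperators are written as matrices in this basis, which is orthonormal for $(\sigma,\rho)=\tr\sigma^\dagger\rho$. Their operator, Hilbert-Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. Constants $C$ do not depend on $N$.

Consider a Lindbladian
\begin{equation}
\LL=-\ii A+\gamma(\DD'-1),\qquad A\rho=[H,\rho],
\end{equation}
whose jump operators $L_m$ are bounded in number and in norm, uniformly in $N$. We assume $\PT$ symmetry in the form
\begin{equation}
\DD'^\dagger=-P\DD'P,\qquad PE_\alpha=p_\alpha E_\alpha,\qquad \DD'_{\alpha\alpha}=0,
\label{PT}
\end{equation}
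with {\em signatures} $p_\alpha=\pm1$. Put $T=\ii\DD'$, so that $PT$ is Hermitian. The eigenvalues $\lambda_k$ of $\LL$ correspond to the eigenvalues $z_k=\ii(\lambda_k+\gamma)$ of $A+\gamma T$, and $\lambda_k\in\ell_{\rm v}$ exactly when $z_k$ is real. Let $N_{\rm off}$ count the non-real $z_k$ with multiplicity. The threshold for coherences is
\begin{equation}
\gamma_{\rm c}=\inf\{\gamma>0:\ \text{some }z_k\notin\RR\text{ has }|z_k|>\gamma\|T\|\}.
\end{equation}
As long as $2\gamma\|T\|$ is below the smallest level spacing, the excluded disc contains exactly the $N$ eigenvalues that originate from populations.

{\em Random levels and resonances.--} We keep the eigenvectors fixed and make one assumption on the levels.

(L) For each fixed $k$, any $k$ levels with distinct labels have a joint density bounded by $C_k\exp(-\sum x_i^2)$. As $N\to\infty$ it tends to $\prod\varrho(x_i)$, with $\varrho$ piecewise continuous. The convergence is uniform in the labels, and locally uniform away from finitely many hyperplanes $x_i=x_j$ or $x_i={\rm const}$.

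This covers independent (Poisson) levels and, as recalled below, those of the Gaussian unitary ensemble (GUE). We write $\nu(\omega)=\int\varrho(x)\varrho(x+\omega)\,dx$ for the density of frequencies.

A {\em resonance} is a linear form $\phi=\epsilon_a+\epsilon_d-\epsilon_b-\epsilon_c$ with four distinct labels, taken up to sign. Its weight $w_\phi$ is the largest $|T_{\alpha\beta}|$ with $p_\alpha\ne p_\beta$ and $\omega_\alpha-\omega_\beta\equiv\pm\phi$, or zero if there is no such pair. The total weight $\Lambda=\sum_\phi w_\phi$ does not depend on the levels. Since $\sum_\beta|T_{\beta\alpha}|\le N\|T\|$, it is at most $CN^3$.

{\em Chaotic $\PT$-symmetric Liouvillian.--} Take $\log_2N$ spins $1/2$ with parity $U=\prod_i\sigma_i^{\rm z}$, and put $n=N/2$. Let $H=H_+\oplus H_-$, where $H_\pm$ are independent $n\times n$ GUE matrices on the even and odd subspaces, with weight $\exp(-\frac n2\tr H_\pm^2)$. Then $\varrho(x)=\sqrt{4-x^2}/2\pi$. Fix $K$, and let $s_1\ldots s_K$ be Pauli strings that anticommute with $U$, such that no $s_ms_{m'}$ with $m\ne m'$ is proportional to $1$ or $U$. Then (\ref{PT}) holds for
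\begin{equation}
\DD'\rho=\Phi\rho:=\frac1K\sum_m s_m\rho s_m,\qquad P\rho=U\rho .
\label{model}
\end{equation}

We can now state the results.

\medskip\noindent
{\bf Theorem 1.} {\em Assume (\ref{PT}) and {\rm (L)}.

(a) For every $\gamma>0$,
\begin{equation}
\EE N_{\rm off}\le N+1+C\bigl(\gamma N^3+\gamma^2N^4\log^2N\bigr).
\label{survival}
\end{equation}

(b) If $\Lambda/(N^2\log N)\to\infty$, then $\Pr(\Lambda\gamma_{\rm c}>t)\to\exp(-4t\int\nu^2)$ for every $t>0$.}

\medskip\noindent
{\bf Theorem 2.} {\em The chaotic Liouvillian (\ref{model}) has the following properties as $N\to\infty$.

(a) $N^3\gamma_{\rm c}$ converges in distribution to an exponential variable of rate
\begin{equation}
\tfrac18\bigl[\,2\,\EE\xi+\EE\max(\xi,\xi')\bigr]\int\nu^2 .
\label{rate}
\end{equation}
Here $\xi,\xi'$ are independent copies of $K^{-1}|\sum_{m=1}^Kg_m\bar h_m|$, with independent standard complex Gaussians $g_m,h_m$.

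(b) If $\gamma N\log N\to0$, all but an expected $o(N^2)$ of the $N^2$ eigenvalues satisfy $\re\lambda_k=-\gamma$ exactly.

(c) Fix $\delta,\kappa>0$. If $N^{-1+\delta}\le\gamma\le N^{-\delta}$, all but an expected $o(N^2)$ eigenvalues lie off $\ell_{\rm v}$ and satisfy}
\begin{equation}
\gamma^2N^{-\kappa}\le|\re\lambda_k+\gamma|\le\gamma^2N^{\kappa}.
\label{spread}
\end{equation}

\medskip\noindent
{\bf Proof of Theorem 1.} Almost surely the coherences have distinct non-zero frequencies. Fix a coherence $\alpha=(a,c)$ and put $\Delta_\beta=|\omega_\beta-\omega_\alpha|/2$. Call the populations and the mode $(c,a)$ {\em special}; they have $\Delta_\beta\ge|\omega_\alpha|/2$. Define
\begin{equation}
Z_\alpha^2=\frac{4\|T\|^2}{\omega_\alpha^2}+\sum_{\beta,\beta'}\frac{|T_{\beta\beta'}|^2+|T_{\beta\alpha}|^2}{\Delta_\beta\Delta_{\beta'}},
\label{Z}
\end{equation}
where the sum runs over ordered pairs of distinct modes other than $\alpha$ that are not both special. The following statement is deterministic.

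\medskip\noindent
{\bf Lemma 1.} {\em Let $y=\gamma Z_\alpha$ be smaller than a suitable absolute constant.

(i) If $\omega_\alpha$ is a frequency nearest to a non-real eigenvalue, then $\gamma|T_{\beta\alpha}|\ge(1-3y)\Delta_\beta$ for some $\beta$ with $p_\beta\neq p_\alpha$.

(ii) If $\gamma|T_{\beta\alpha}|\le\Delta_\beta/2$ for all $\beta$, then some real eigenvalue is strictly nearer to $\omega_\alpha$ than to any other frequency.

(iii) If $p_\beta\ne p_\alpha$ and $\gamma|T_{\beta\alpha}|=(1+x)\Delta_\beta$ with $y/2\le x\le1$, then there is a non-real eigenvalue of modulus greater than $\gamma\|T\|$.}

\medskip
{\em Proof.} Let $A_0,T_0$ be the minors with $\alpha$ removed, and let $t=TE_\alpha$ and $\Delta={\rm diag}(\Delta_\beta)$. Bounding the special block in operator norm and the rest in Hilbert-Schmidt norm gives $\|\Delta^{-1/2}T_0\Delta^{-1/2}\|\le2Z_\alpha$. If $\omega_\alpha$ is a frequency nearest to $z$, then $|z-\omega_\beta|\ge\Delta_\beta$. Hence $R=(z-A_0-\gamma T_0)^{-1}$ exists, and
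\begin{equation}
\|\Delta^{1/2}R\Delta^{1/2}\|\le\frac1{1-2y},\qquad
\frac{\gamma^2\|\Delta^{-1/2}t\|^2}{\Delta_\beta}\le\frac{\gamma^2|T_{\beta\alpha}|^2}{\Delta_\beta^2}+y^2 .
\label{basic}
\end{equation}
The second bound holds for every $\beta\ne\alpha$, directly by (\ref{Z}).

(i) The eigenvector is proportional to $v=E_\alpha+\gamma Rt$. Since $P(A+\gamma T)$ is Hermitian and $z\notin\RR$, we have $(v,Pv)=0$. The part of $v$ with signature $-p_\alpha$ therefore has norm at least one. If $\beta$ minimizes $\Delta_\beta$ among modes of that signature, this norm is at most $\gamma\Delta_\beta^{-1/2}\|\Delta^{-1/2}t\|/(1-2y)$. Now apply (\ref{basic}).

(ii) Let $\Delta_0=\min_{\beta\ne\alpha}\Delta_\beta$. On the real interval $|z-\omega_\alpha|\le\Delta_0$, the Schur complement $z-\omega_\alpha-\gamma^2(E_\alpha,TRt)$ is real. By (\ref{basic}) its last term has modulus at most $\Delta_0(\frac14+y^2)/(1-2y)<\Delta_0$, so it has a zero in the interior.

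(iii) By (\ref{Z}), $\beta$ cannot be special, and every other mode has $\Delta_{\beta'}\ge\Delta_\beta/y^2$. Thus $|z-\omega_{\beta'}|\ge\Delta_{\beta'}$ on the disc $|z-\omega_\alpha|\le4\Delta_\beta$. On this disc, eliminating those modes changes the $2\times2$ block of $\alpha,\beta$ by at most
\[
\frac{\gamma^2}{1-2y}\sum_{\beta'\ne\alpha,\beta}\frac{|T_{\beta'\alpha}|^2+|T_{\beta'\beta}|^2}{\Delta_{\beta'}}\le2y^2\Delta_\beta .
\]
We have $T_{\alpha\beta}T_{\beta\alpha}=-|T_{\beta\alpha}|^2$. With $u=z-(\omega_\alpha+\omega_\beta)/2$ and $u_0=\ii\Delta_\beta\sqrt{2x+x^2}$, the eigenvalue equation becomes $u^2-u_0^2=O(y^2\Delta_\beta^2)$. The circle $|u-u_0|=|u_0|/2$ lies in the disc, and on it $|u^2-u_0^2|\ge\frac32x\Delta_\beta^2$. Rouch\'e's theorem gives a non-real root inside. Its modulus is at least $|\omega_\alpha|-4\Delta_\beta\ge(2/y-4)\gamma\|T\|$. $\Box$

\medskip
By (L), a fixed number of linearly independent forms in the levels, of the kind considered here, have a bounded joint density. The coefficient vectors of the frequencies of coherences lie on a sphere, so no three are collinear. Hence $\omega_\beta-\omega_\alpha$ and $\omega_{\beta'}-\omega_\alpha$ are linearly independent in every term of (\ref{Z}). Outside an event of probability $CN^{-10}$, all $\Delta_\beta\ge N^{-12}$. With this cutoff $\EE(\Delta_\beta\Delta_{\beta'})^{-1}\le C\log^2N$, and the numerators in (\ref{Z}) sum to at most $2N^2\|T\|^2$. Markov's inequality gives
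\begin{equation}
\Pr(\gamma Z_\alpha>y)\le C\bigl(\gamma^2N^2y^{-2}\log^2N+\gamma/y+N^{-10}\bigr).
\label{tail}
\end{equation}
The hypothesis of (ii) fails with probability at most $C\gamma\sum_\beta|T_{\beta\alpha}|\le C\gamma N$. Different $\alpha$ yield different real eigenvalues, so summing over $\alpha$ proves (a).

For (b) define
\begin{equation}
\gamma_*=\min_{p_\alpha\ne p_\beta}\frac{|\omega_\alpha-\omega_\beta|}{2|T_{\beta\alpha}|},\qquad y_*=\gamma_*\max_\alpha Z_\alpha,
\end{equation}
with $\alpha$ running over coherences. Every eigenvalue is within $\gamma\|T\|$ of its nearest frequency, so those nearest to zero do not affect $\gamma_{\rm c}$. For small $y_*$, parts (i) and (iii) give
\begin{equation}
1-3y_*\le\gamma_{\rm c}/\gamma_*\le1+y_* .
\label{twosided}
\end{equation}
Set $\gamma=t/\Lambda$. By (\ref{tail}), $\gamma\max_\alpha Z_\alpha\to0$ in probability. It thus suffices to prove (b) for $\gamma_*$.

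First consider the differences $\omega_\alpha-\omega_\beta$ that involve fewer than four levels. There are $O(N^2)$ forms with two levels, each with bounded coupling. The forms $2\epsilon_a-\epsilon_b-\epsilon_c$ have couplings bounded by $C\sum_m|(L_m)_{ab}(L_m)_{ca}|$, or the same with $b,c$ exchanged. These sum to $O(N^2)$ by Cauchy-Schwarz. All such forms together affect $\Pr(\gamma_*>\gamma)$ by $O(\gamma N^2)=o(1)$.

It remains to count the resonances with $|\phi|\le2\gamma w_\phi$. We compute the $k$th factorial moment of this count. Resonances containing a given label have total weight at most $CN^2=o(\Lambda)$. Hence the sum of $\prod_i\gamma w_{\phi_i}$ over $k$-tuples in which two resonances share a label is $o(1)$. There are three kinds of tuples.

For tuples with disjoint labels, (L) and dominated convergence give the joint probability $(1+o(1))\prod_i(4\gamma w_{\phi_i}\int\nu^2)$, uniformly. Linearly independent tuples with a shared label have probability at most $C\prod_i\gamma w_{\phi_i}$, and contribute $o(1)$. In a linearly dependent tuple, choose a basis. It has boundedly many completions. It must also have a shared label, since a combination of two or more disjoint resonances involves at least eight levels. So these tuples contribute $o(1)$ as well.

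The factorial moments therefore tend to $(4t\int\nu^2)^k$. The count is asymptotically Poisson, which proves (b). $\Box$

\medskip\noindent
{\bf Proof of Theorem 2.} Write $H=V{\rm diag}(\epsilon)V^\dagger$, with $V$ Haar distributed on $U(n)\times U(n)$ and independent of the levels, which are randomly labeled within each sector. We use the following standard facts \cite{gue}. Any $k$ levels of one sector have density $\frac{(n-k)!}{n!}\det[{\sf K}(x_i,x_j)]$, where ${\sf K}$ is a projection kernel of rank $n$. With $\varrho_n(x)={\sf K}(x,x)/n$ and some $c_0>0$,
\begin{equation}
|{\sf K}(x,y)|\le\frac{C\sqrt n}{|x-y|},\qquad\varrho_n(x)\le Ce^{-x^2},\qquad\int|\varrho_n-\varrho|\le Cn^{-c_0},
\label{GUE}
\end{equation}
and $\varrho_n\to\varrho$ locally uniformly away from $\pm2$. Together with Hadamard's inequality this gives (L). Part (b) follows from (\ref{survival}) by conditioning on $V$.

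As in Ref.~\cite{ey}, $X\prec Y$ means that $\Pr(|X|>N^\varepsilon Y)\le N^{-D}$ for all $\varepsilon,D>0$ and large $N$. Call a vector or an $N\times N$ matrix {\em flat} if its entries are $\prec N^{-1/2}$. In the eigenbasis,
\[
\Phi=K^{-1}\sum_mF_m\otimes\bar F_m,\qquad F_m=V^\dagger s_mV .
\]
For $m\ne m'$, $s_ms_{m'}$ is traceless in each sector. Concentration on the sphere then shows that $F_m$ and $F_mF_{m'}$ are flat. Hence the entries of $\Phi$ and of $\Psi:=\Phi^2-1/K$ are $\prec1/N$.

Any fixed set of entries $\sqrt n(F_m)_{ab}$, with $a$ even and $b$ odd, tends with all moments to independent standard complex Gaussians. Indeed, given the odd columns of $V$, they are components of the even columns along asymptotically orthonormal vectors. A pair of modes is coupled only if both indices change parity, so two types of resonance carry weight. There are $\simeq n^4/2$ with one even and one odd level on each side, and for these $nw_\phi\to\xi$ in law. There are $\simeq n^4/4$ with $a,d$ even and $b,c$ odd. These couple both $(a,c)$ to $(b,d)$ and $(a,b)$ to $(c,d)$, so $nw_\phi\to\max(\xi,\xi')$. Weights with disjoint labels are asymptotically uncorrelated. Thus $\Lambda/N^3\to[2\EE\xi+\EE\max(\xi,\xi')]/32$ in probability, and Theorem 1(b) gives (a).

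For (c) we pass to a Hermitian matrix and show that its eigenvectors mix the two signatures. Jensen's formula then turns this mixing into an absence of real eigenvalues. Fix a compact set $J\subset(-4,4)\setminus\{0\}$. All estimates below are uniform in $z\in J$. Since $\Phi$ anticommutes with $P$, conjugation by a diagonal matrix with entries $1$ and $-\ii$ turns $A+\ii\gamma\Phi$ into $A+\gamma P\Phi$. Hence the numbers $z_k-z$ are the zeros of $\zeta\mapsto\det(M-\zeta P)$, where
\begin{equation}
M=P(A-z)+\gamma\Phi=M^\dagger .
\end{equation}
Write $G=G(\eta)=(M-\ii\eta)^{-1}$. We may assume that $\kappa$ is as small as we like in terms of $\delta$.

\medskip
{\em Step 1: weighted bounds.} Introduce a diagonal matrix $r$ and two small parameters,
\[
r_\alpha^2=\frac1{|\omega_\alpha-z|+\gamma^2},\qquad\vartheta^2=\frac1N+\frac1{\gamma^2N^2},\qquad\chi=\gamma N\vartheta^2=\gamma+\frac1{\gamma N}.
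\]
They satisfy $N^{-1/2}\le\vartheta\le\chi\le2N^{-\delta}$. An interval of length $w$ contains $\prec1+N^2w$ frequencies of coherences, and $\prec1+Nw$ of those with one prescribed index. To see this, expand the $k$th moment and regard $k$ modes as edges on the set of labels. Graphs whose spanning forest has $l\le k$ edges contribute at most $C(N^2w)^l$, respectively $C(Nw)^l$, by (L). Populations have $r_\alpha\le C$. Dyadic summation gives
\begin{equation}
\Tr r^2\prec N^2,\qquad\|r^2\|_2\prec N/\gamma,\qquad\max_a\sum_c(r_{ac}^2+r_{ca}^2)\prec N^2\vartheta^2 .
\label{weights}
\end{equation}

\noindent
{\bf Lemma 2.} {\em We have $\|\gamma r\Phi r\|\prec1$. For all $\eta>0$, the resolvents of $M$ and of its principal minors obey $\|r^{-1}Gr^{-1}\|\prec1+\gamma^2/\eta$.}

\medskip
{\em Proof.} Condition on the levels and consider one term $X=\gamma r(F\otimes\bar F)r$. Its mean acts only on populations, so $\|\EE X\|\le C\gamma$. For the fluctuations we use the symmetrization argument of Huang and Tropp \cite{ht}. Let $\Xi$ be the difference of two independent copies of $X$, so that $\EE\Xi^q=0$ for odd $q$. The Laplacian on $U(n)$ has gap $n$. The Poincar\'e inequality for the entries of $\Xi^q$ gives
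\[
\EE\Tr\Xi^{2q}\le2q^2\,\EE\Tr(\Theta\,\Xi^{2q-2}),\qquad\Theta=n^{-1}\sum(\partial\Xi)^2 .
\]
The sum is over both copies and over the derivatives $\partial F=\ii[F,Q]$, with $Q$ in an orthonormal basis of block-diagonal Hermitian matrices. H\"older's inequality yields $\EE\Tr\Xi^{2q}\le(2q^2)^q\,\EE\Tr\Theta^q$. As $q$ is arbitrary, it suffices to show $\|\Theta\|\prec1$.

Each $\partial X$ is a sum of four terms $X_i$, and $(\partial X)^2\le4\sum_iX_iX_i^\dagger$. Extend the sum to a full Hermitian basis, for which $\sum_QQ\rho Q=(\tr\rho)1$. Since $F^2=1$, this bounds $\Theta$ by a fixed number of matrices
\[
C\gamma^2N^{-1}\,r(1\otimes\bar F\tau\bar F)r,\qquad\tau={\rm diag}\Bigl(\sum_ar_{ac}^2\Bigr),
\]
and their analogues with the tensor factors exchanged. Since $\|\gamma r\|\le1$, the norm of this matrix is $\prec N\vartheta^2=1+(\gamma^2N)^{-1}$. The matrix is also positive and block diagonal in the first index. By flatness $(\bar F\tau\bar F)_{cc}\prec N$, so each block has trace $\prec\gamma^2N^2\vartheta^2=1+\gamma^2N$. One of these two bounds is at most $2$, which proves the first claim.

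Apply it with $\gamma_1=\gamma N^\varepsilon$ in place of $\gamma$, and let $r_1\le r$ be the corresponding weight. With overwhelming probability,
\begin{equation}
\|\gamma r_1\Phi r_1\|\le\tfrac14 .
\label{neumann}
\end{equation}
Let $f=(M-\ii\eta)v$ with $\eta\le\gamma_1^2$. Then $[P(A-z)-\ii\gamma_1^2]v=f-\gamma\Phi v-\ii(\gamma_1^2-\eta)v$, so
\[
\bigl(2^{-1/2}-\tfrac14\bigr)\|r_1^{-1}v\|\le\|r_1f\|+\gamma_1\|v\| .
\]
Also $\eta\|v\|^2=|\im(v,f)|\le\|r_1^{-1}v\|\|r_1f\|$. Together these give $\|r_1^{-1}v\|\le C(1+\gamma_1^2/\eta)\|r_1f\|$. For $\eta>\gamma_1^2$ no shift of $\eta$ is needed. The argument applies unchanged to minors. $\Box$

\medskip
{\em Step 2: the self-energy.} Let $\gamma^2N^{-3\kappa}\le\eta\le\gamma^2$. Write $X\lesssim Y$, or $X=\Ot(Y)$, if $X\prec N^{C\kappa}Y$ with an absolute $C$. The parities of the two indices split the modes into four blocks $j$, each with a signature $p_j$ and a trace $\Tr_j$. The map $\Phi$ takes block $j$ to the block $\bar\jmath$ with both parities reversed. Let $Y(G)$ be any of
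\[
G,\qquad\eta\,GPG^\dagger,\qquad\eta\,GPG .
\]
Lemma 2 and $\eta r^2\le1$ give $\|r^{-1}Yr^{-1}\|\lesssim1$. A superscript on $G$ denotes the resolvent of the minor with the indicated modes removed, extended by zero.

\medskip\noindent
{\bf Lemma 3.} {\em For a coherence $\alpha$ in block $j$, and $b=\Phi E_\alpha$,}
\begin{equation}
(b,Y(G^\alpha)b)=\frac1{Kn^2}\Tr_{\bar\jmath}Y(G)+\Ot(\chi).
\label{cavity}
\end{equation}

{\em Proof.} Let $\alpha=(a,c)$, and let $S$ be the set of modes with an index in $\{a,c\}$. By (\ref{weights}), $\sum_Sr_\beta^2\prec N^2\vartheta^2$, and $\|rv\|\prec N\max_\beta|v_\beta|$ for every $v$.

(i) {\em Resampling two eigenvectors.} Let $g,h$ be independent complex Gaussian vectors with entries of variance $1/n$, supported in the sectors of $a$ and $c$. Choose a block-diagonal unitary $\Omega$, depending only on $g,h$, that maps $e_a,e_c$ to the Gram-Schmidt orthonormalization of $g,h$ and fixes all vectors orthogonal to $e_a,e_c,g,h$. Then $V'=V\Omega$ is Haar distributed. It suffices to prove (\ref{cavity}) for the primed quantities built from $V'$.

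Let $q=1-e_ae_a^\dagger-e_ce_c^\dagger$. Then $\Omega q=q+x_1y_1^\dagger+x_2y_2^\dagger$, where $y_1,y_2$ are the orthonormalized $qg,qh$, and $x_i=(\Omega-1)y_i$. The $y_i$ are flat. The $x_i$ are combinations of $e_a,e_c,g,h$ with coefficients $\prec1$. Thus $F_mx_i$ is flat, and $x_i^\dagger F_mg$ and $x_i^\dagger F_mh$ are $\prec N^{-1/2}$.

It follows that $q(F_m'-F_m)q$ is a sum of boundedly many terms $uv^\dagger$ with flat $u,v$. For any contraction $F$,
\[
\|\gamma r(uv^\dagger\otimes F)r\|\le\gamma\|r(u\otimes1)\|\,\|r(v\otimes1)\|\prec\gamma N\vartheta^2=\chi,
\]
and likewise with the factors exchanged. Therefore
\begin{equation}
\|r(M'-M)r\|\prec\chi\ \text{ on the complement of }S,\qquad\|r^{-1}(G'^S-G^S)r^{-1}\|\lesssim\chi .
\label{resample}
\end{equation}
Put $v_a=g$, $v_c=h$ and $v_d=e_d$ otherwise. The same facts show that $q(F_m'e_d-F_mv_d)$ has entries $\prec1/N$. For $\beta=(d,d')$ define $B_\beta=\Phi(v_dv_{d'}^\dagger)$. Its entries are $\prec1/N$, and
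\begin{equation}
\|r(\Phi'E_\beta-B_\beta)\|\prec N^{-1/2}\ \text{ on the complement of }S.
\label{columns}
\end{equation}

(ii) {\em Gaussian forms.} The matrix $G^S$ is independent of $g,h$. So $(B_\beta,Y(G^S)B_\alpha)$ is a Gaussian polynomial of degree at most four. Each term of its gradient is, up to conjugation and a bounded matrix factor, of the form $Xu$ or $X^\dagger u$. Here $u$ is flat, and $X$ is an $N\times N$ matrix with $\sum|X_{dd'}|^2/r_{dd'}^2\lesssim1$. Cauchy-Schwarz and (\ref{weights}) give $\|Xu\|^2,\|X^\dagger u\|^2\lesssim N\vartheta^2$.

By the Gaussian Poincar\'e inequality the variance is $\lesssim\vartheta^2$. By hypercontractivity \cite{janson}, the polynomial then differs from its mean by $\Ot(\vartheta)$. The mean vanishes for $\beta\ne\alpha$, by phase invariance of $g$ and $h$. For $\beta=\alpha$ it equals $n^{-2}\Tr_{\bar\jmath}[\Phi^2Y(G^S)]$.

(iii) {\em Restoring the modes in $S$.} Put $v=G^SB_\alpha$, and consider the residual $f=(M'-\ii\eta)v-b'$ on the modes other than $\alpha$. Outside $S$ we have $\|rf\|\lesssim\chi$, by (\ref{resample}) and (\ref{columns}). For $\beta\in S$, $\beta\neq\alpha$, Eq.~(\ref{columns}) and (ii) give $f_\beta\lesssim\gamma\vartheta+1/N$. These modes contribute $\lesssim N^2\vartheta^2(\gamma^2\vartheta^2+N^{-2})\le2\chi^2$ to $\|rf\|^2$. By Lemma 2,
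\[
\|r^{-1}(G'^\alpha b'-G^SB_\alpha)\|\lesssim\chi ,
\]
and the same holds for the adjoint resolvents. Consequently
\[
(b',Y(G'^\alpha)b')=(B_\alpha,Y(G^S)B_\alpha)+\Ot(\chi)=n^{-2}\Tr_{\bar\jmath}[\Phi^2Y(G^S)]+\Ot(\chi).
\]

(iv) {\em The trace.} Recall that $\Phi^2=1/K+\Psi$, and note that $\|r\Psi r\|_2,\|r\Phi r\|_2\prec N$. For the two quadratic choices of $Y$,
\[
\Tr_{\bar\jmath}\Psi Y\lesssim\|r\Psi r\|_2\,\eta\|r^2\|_2\lesssim\gamma N^2 .
\]
For $Y=G^S$ write $G^S=G_0-\gamma G_0\Phi G^S$, where $G_0$ is the diagonal resolvent without the term $\gamma\Phi$. This gives $\Tr_{\bar\jmath}\Psi G^S\lesssim N+\gamma\|r\Psi r\|_2\|r\Phi r\|_2\lesssim\gamma N^2$ as well.

Finally, with $\Pi$ the projector on $S$, block inversion gives
\[
G'-G'^S=(\Pi-\gamma G'^S\Phi'\Pi)\,G'\,(\Pi-\gamma\Pi\Phi'G'^S).
\]
Using $\|\gamma r\|\le1$, its trace norm is $\lesssim\|\Pi r\|_2^2+\|r\Phi'\Pi r\|_2^2\prec N^2\vartheta^2$. With (\ref{resample}) and $\eta\|G\|\le1$ we get $\|Y(G')-Y(G^S)\|_1\lesssim\chi N^2$. $\Box$

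\medskip
{\em Step 3: mixing of the signatures.} Write $\im G=\eta GG^\dagger$.

\medskip\noindent
{\bf Lemma 4.} {\em For $\gamma^2N^{-3\kappa}\le\eta\le\gamma^2$,}
\begin{equation}
\EE\Tr\im G\le CN^2,\qquad\EE\Tr(\im G\,P\im G\,P)\le CN^2/\gamma^2 .
\label{mixing}
\end{equation}

{\em Proof.} Below, $c_1>0$ depends only on $\delta$ and may decrease from line to line, and $\kappa$ is small compared with $c_1$. Sums over $\alpha$ run over the coherences of block $j$, since populations contribute only $\Ot(N)$ to $\Tr_jY$. Define
\[
f_j(\zeta)=n^{-2}\sum_\alpha[p_j(\omega_\alpha-z)-\zeta]^{-1},\qquad\im\zeta\ge\eta/2,\quad|\zeta|\le2\gamma^2N^{C\kappa}.
\]
Then $\im f_j=n^{-2}\sum u(\omega_\alpha)$ for a Lorentzian $u$ with $0\le u\le2/\eta$ and $\int u=\pi$. By (\ref{GUE}) and the Lipschitz continuity of $\nu$,
\[
I:=\iint u(x-y)\varrho_n(x)\varrho_n(y)\,dx\,dy=\pi\nu(z)+O(N^{-c_1}).
\]
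The mean of $\im f_j$ differs from $I$ by at most $n^{-2}\iint u(x-y){\sf K}(x,y)^2=O(N^{-1/2})$. For this bound use (\ref{GUE}) and $|{\sf K}|\le n\sqrt{\varrho_n(x)\varrho_n(y)}$ when $|x-y|\ge|z|/2$, and $u\le C$ and $\iint{\sf K}^2=n$ otherwise. Hadamard's inequality gives
\[
\EE(\im f_j)^2\le(1+C/N)I^2+C/N+C/(N^2\eta),
\]
where the three terms come from four, three and two distinct labels. Hence $\EE|\im f_j-\pi\nu(z)|\le N^{-c_1}$.

Integrate this over the domain of $\zeta$, and use Markov's inequality and the interior estimates for harmonic functions. Outside an event of probability $N^{-c_1}$,
\begin{equation}
\im f_j=\pi\nu(z)+O(N^{-c_1}),\qquad f_j'=O(N^{-c_1}/\eta),
\label{dos}
\end{equation}
simultaneously for all $\im\zeta\ge\eta$, $|\zeta|\le\gamma^2N^{C\kappa}$. By Lemma 2, the exceptional event contributes negligibly to (\ref{mixing}).

Let $\Sigma_j=\ii\eta+\gamma^2\Tr_{\bar\jmath}G/(Kn^2)$. It has $\im\Sigma_j\ge\eta$ and $|\Sigma_j|\lesssim\gamma^2$. The Schur complement formula and Lemma 3 give
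\[
G_{\alpha\alpha}=\frac{1+\Ot(\chi)}{p_j(\omega_\alpha-z)-\Sigma_j}.
\]
By (\ref{dos}), $n^{-2}\Tr_j\im G=\pi\nu(z)+O(N^{-c_1})$ for every $j$, which proves the first bound. It also gives $\im\Sigma_j=\eta+\Gamma+O(\gamma^2N^{-c_1})$, with the golden-rule width $\Gamma=\pi\nu(z)\gamma^2/K$. Therefore
\[
n^{-2}\sum_\alpha|G_{\alpha\alpha}|^2=\frac{\pi\nu(z)+O(N^{-c_1})}{\eta+\Gamma},\qquad n^{-2}\sum_\alpha G_{\alpha\alpha}^2=O(N^{-c_1}/\eta).
\]
Block inversion yields the identities
\begin{align*}
(GPG^\dagger)_{\alpha\alpha}&=|G_{\alpha\alpha}|^2\,[\,p_j+\gamma^2(b,G^\alpha PG^{\alpha\dagger}b)],\\
(GPG)_{\alpha\alpha}&=G_{\alpha\alpha}^2\,[\,p_j+\gamma^2(b,G^\alpha PG^{\alpha}b)].
\end{align*}
Sum them over $\alpha$ using Lemma 3. The second gives $\eta\Tr_jGPG=O(N^{2-c_1})$. For $x_j=n^{-2}\eta\Tr_jGPG^\dagger$, the first gives
\[
x_j=\frac{\pi\nu(z)\,\eta\,p_j+\Gamma x_{\bar\jmath}}{\eta+\Gamma}+O(N^{-c_1}).
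\]
Since $|x_j|\le n^{-2}\Tr_j\im G\le C$ and $\nu$ is bounded below on $J$, we get $x_j-x_{\bar\jmath}=O(\eta/\gamma^2)$. Because $p_{\bar\jmath}=-p_j$,
\[
\Tr(GPG^\dagger P)=\frac{n^2}{\eta}\sum_jp_jx_j=O(N^2/\gamma^2).
\]
The second bound follows from $2\Tr(\im G\,P\im G\,P)=\Tr(GPG^\dagger P)-\re\Tr(GPGP)$. $\Box$

\medskip
{\em Step 4: small denominators.} We claim that, except with probability $O(N^{-10})$, all eigenvalues $\mu_k$ of $M$ satisfy $|\mu_k|\ge N^{-20}$. The matrix $M$ is the direct sum of two parts.

On modes whose indices have opposite parities, the shift $H_+\to H_++t$ changes $M$ to $M+t$. The variable $\tr H_+/n$ is independent of the rest of $H$ and has density at most $n$. This gives the claim for that part.

On modes with equal parities, write $H_\pm=e^{\mp t}H_\pm^0$ with $\tr(H_+^0)^2=\tr(H_-^0)^2=\tau$. Given $H^0_\pm$, the density of $t$ is proportional to $\exp(-n\tau\cosh2t)$. With overwhelming probability $n/2\le\tau\le2n$ and $|t|\le1$, and this density is then at most $Cn$. Let $A^0$ be the commutator with $H^0_+\oplus H^0_-$. Then
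\[
e^{tP/2}Me^{tP/2}=PA^0-zPe^{tP}+\gamma\Phi
\]
has the sign-definite derivative $-ze^{tP}$. Each of its eigenvalues moves monotonically with speed at least $|z|/e$. A union bound over the eigenvalues completes the claim.

\medskip
{\em Step 5: counting eigenvalues.} Choose
\[
\eta=\gamma^2N^{-2\kappa},\qquad\eta_0=\gamma^2N^{-3\kappa},\qquad R=\sqrt{\eta\eta_0},\qquad W=[\max(|M|,\eta_0)]^{-1}.
\]
Let ${\cal N}(z)$ count the $z_k$ within distance $R/2$ of $z$. By Jensen's formula, ${\cal N}(z)\log2$ is at most the average of $\log|\det(M-\zeta P)|$ over $|\zeta|=R$, minus $\log|\det M|$. Apply the inequality $2\log|\det X|\le\|X\|_2^2-N^2$ to $X=W^{1/2}(M-\zeta P)W^{1/2}$. The term linear in $\zeta$ averages to zero, and $\Tr W^2M^2\le N^2$. Thus
\begin{equation}
{\cal N}(z)\log2\le\frac{R^2}2\Tr(WPWP)+\sum_k\log_+\frac{\eta_0}{|\mu_k|}.
\label{jensen}
\end{equation}
On the event of Step 4, the last sum is at most $C\eta_0\log N\,\Tr\im G(\eta_0)$. On its complement we use ${\cal N}\le N^2$.

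The part of $W$ with $|M|\le\eta$ is at most $(2\eta/\eta_0)\im G(\eta)$, and the rest is at most $1/\eta$. Hence
\[
\Tr(WPWP)\le4N^{2\kappa}\Tr[\im G(\eta)\,P\im G(\eta)\,P]+2\eta^{-1}\Tr W .
\]
Moreover $W\le C+C\sum_w\im G(w)$, with $w$ running over dyadic values in $[\eta_0,1]$. Lemmas 2 and 4 therefore give $\EE\Tr W\le N^{2+o(1)}$. Inserting (\ref{mixing}) into (\ref{jensen}), we find
\[
\EE{\cal N}(z)\le N^{2+o(1)}\eta_0=R\,N^{2-\kappa/2+o(1)}.
\]
Integrate over $z$ in a small neighborhood of $J$. An eigenvalue with $\re z_k\in J$ and $|\im z_k|\le R/4$ is counted on an interval of length at least $R/2$. The expected number of such eigenvalues is therefore $o(N^2)$.

In the other direction, (\ref{neumann}) shows that $A+\ii\gamma\Phi-z-\ii y$ is invertible for $|y|\ge\gamma_1^2$. Applying the first claim of Lemma 2 on a grid of mesh $\gamma^2$ makes this simultaneous in $z\in J$.

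It remains to remove the restriction to $J$. Kahan's theorem \cite{kahan} states that the eigenvalues of a Hermitian $A$ and of $A+X$ can be matched so that their squared distances sum to at most $2\|X\|_2^2$. Here this bound is at most $2\gamma^2N^2=o(N^2)$. The expected fraction of eigenvalues with $\re z_k\notin J$ thus becomes arbitrarily small as $J$ exhausts the support of $\nu$. Since $\kappa$ and $\varepsilon$ were arbitrarily small, (\ref{spread}) follows. $\Box$

\medskip
{\em Remarks.--} The two scales have a simple reading. Typical matrix elements of the dissipator are of order $1/N$. The first collision is decided by the closest of $N^4$ pairs of frequencies, at distance $N^{-4}$. A typical mode is affected only when $\gamma/N$ reaches the mean spacing $N^{-2}$.

An eigenvalue that is counted in the definition of $\gamma_{\rm c}$ is off both symmetry lines, since $|\im z_k|\le\gamma\|T\|$. So the threshold of Ref.~\cite{prosen} obeys $\gamma_{\rm PT}\le\gamma_{\rm c}$, and it is $o(N^{-2})$ in probability whenever Theorem 1(b) applies. We do not study collisions among the $N$ population modes.

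Inequality (\ref{twosided}) uses no randomness. It gives the threshold of an individual system with non-degenerate frequencies, with a computable error, whenever $y_*$ is small.

{\em Example.--} Consider the symmetric boundary driving of Ref.~\cite{prosen} on $l\ge3$ spins,
\[
L_{1,2}=\tfrac12\sqrt{1\pm\mu}\,\sigma_1^\pm,\qquad L_{3,4}=\tfrac12\sqrt{1\mp\mu}\,\sigma_l^\pm .
\]
Its parity is $P\rho={\cal R}U\rho{\cal R}$, where ${\cal R}$ reflects the chain. In any joint eigenbasis of $U$ and ${\cal R}$ the diagonal of $\DD'$ vanishes, because $\sigma^\pm$ is odd under $U$ and $\sigma_1^{\rm z}-\sigma_l^{\rm z}$ is odd under ${\cal R}$. Thus (\ref{PT}) holds for every bias $\mu$. If the levels obey (L), almost all modes decay exactly at rate $\gamma$ for $\gamma\ll2^{-l}/l$, whatever the eigenbasis.

At $\mu=0$ the reflection is not needed, and $\DD'$ is (\ref{model}) with the $K=4$ strings $\sigma_1^{\rm x},\sigma_1^{\rm y},\sigma_l^{\rm x},\sigma_l^{\rm y}$. For the chaotic Hamiltonian, the first coherences leave $\ell_{\rm v}$ at $\gamma\sim8^{-l}$ and the bulk leaves at $\gamma=2^{-l+o(l)}$, in place of the single scale $4^{-l}$.

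{\em Discussion.--} For a chaotic Hamiltonian, the range in which {\em every} coherence has the same decay rate is $N$ times narrower than previously estimated. The range in which {\em almost every} coherence has exactly that rate is almost $N$ times wider, and this exponent is sharp. The separation offers an explanation for the persistence of eigenvalues on $\ell_{\rm v}$ seen in Ref.~\cite{prosen}.

Our asymptotic results concern ensembles. Assumption (L) does not describe the clean $XXZ$ chain, with its exact degeneracies, and we make no claim about its threshold. The extension to strictly local Hamiltonians and the shape of the crossover near $\gamma=1/N$ remain open.

\end{document}
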